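\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\beps}{\boldsymbol\epsilon}
\begin{document}

\title{Nucleon-to-pion transition distribution amplitudes\\ for \={P}ANDA beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reactions $N\bar N\to\ell^+\ell^-\pi$ and $N\bar N\to J/\psi\,\pi$ have been described with nucleon-to-pion transition distribution amplitudes (TDAs) at the Born level only. We go one order further for both. For the lepton pair we show that the one-loop collinear poles factorize on the whole support of the TDAs. The next-to-leading order coefficient function is a uniquely specified analytic continuation of the known kernel of the nucleon Dirac form factor, and its convolution with a TDA needs no end-point condition beyond that of the form factor. We derive a dispersion relation in the skewness and a relation to the backward electroproduction cross section. For charmonium we compute the kernel to relative order $v^2$. The Born amplitude is finite in spite of a pinch, but the correction has a double logarithmic divergence fixed by the TDAs on the cross-over lines. Factorization thus fails at order $v^2$, although it holds for $J/\psi\to p\bar p$ and in the nucleon pole model.
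\end{abstract}

\section{Introduction}

Antiproton annihilation at \={P}ANDA offers two ways to measure nucleon-to-pion ($\pi N$) TDAs: the pion may be produced together with a heavy lepton pair or with a charmonium \cite{source}. Comparing these reactions with backward pion electroproduction should test whether TDAs are universal. Such a test requires control of the corrections to the hard amplitudes.

The $\pi N$ TDAs \cite{FPPS} parametrize the nucleon-to-pion matrix elements of the light-cone operator
\begin{equation}
\hat O(\lambda_1,\lambda_2,\lambda_3)=\varepsilon_{c_1c_2c_3}\Psi^{c_1}(\lambda_1n)\Psi^{c_2}(\lambda_2n)\Psi^{c_3}(\lambda_3n),
\label{op}
\end{equation}
with gauge links, flavor and Dirac indices suppressed. The same operator defines the nucleon distribution amplitudes (DAs). The estimates of Ref.~\cite{source} rest on the Born kernels of Refs.~\cite{dilepton,Jpsi} and on the nucleon pole model. Later work \cite{review,models,evol} has addressed the modelling and the evolution of TDAs, but to our knowledge the kernels have remained at the Born level.

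Meanwhile, the next-to-leading order (NLO) correction to the nucleon form factor \cite{Chen,Huang} and the relativistic correction to $J/\psi\to p\bar p$ \cite{Kivel} have been computed, and both factorize. These results concern positive momentum fractions only. TDAs extend to negative fractions, where hard propagators go on shell. For generalized parton distributions the analogous step from the pion form factor was made in Ref.~\cite{BM}, the time-like amplitudes were related to the space-like ones in Ref.~\cite{MPSW}, and dispersion relations were derived in Ref.~\cite{DR}. We adapt these ideas to three quarks. The step is not automatic, since a pinch between propagators can destroy factorization \cite{NSSW}. We find that it succeeds for the lepton pair and fails for the relativistic correction to charmonium production.

We use the following properties of TDAs.
\begin{itemize}
\item A TDA $H$ depends on fractions $x_i$ with $\sum_ix_i=2\xi$, on the skewness $\xi$ and on the momentum transfer $\Delta^2$, which we keep fixed. It is real. It need not vanish on the cross-over lines $x_i=0$, which bound the ERBL-like region $x_i>0$.

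\item The spectral representation \cite{spectral,consistent} can be written as
\begin{equation}
H(x,\xi)=\int d^2a\,d^2b\,\big[F_0(a,b)+\xi F_1(a,b)\big]\,\delta^2\big(x-(1+\xi)a+(1-\xi)b\big).
\label{spec}
\end{equation}
Here $a$ and $b$ run over the simplex $a_i\ge0$, $\sum_ia_i=1$. In terms of the usual spectral variables, $a_i,b_i=(1+\alpha_i\pm\beta_i)/2$. A $D$ term, such as the nucleon pole, is a contribution to $F_1$ supported at $a=b$.

\item We consider spectral densities with DA-like end-point behavior: the distribution of $\omega=(a+b)/2$ under the weight $|F_0|+|F_1|$ has a density bounded by $C\omega_1\omega_2\omega_3$. This includes the nucleon pole and the factorized Ansatz of Ref.~\cite{consistent}. The DAs are taken as $\phi(y)=y_1y_2y_3\,w(y)$ with $w$ smooth on the closed simplex.
\end{itemize}

\section{Lepton pair plus pion production in $\bar pN$ annihilation at next-to-leading order}
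\label{sec2}

We treat together the time-like (TL) and space-like (SL) reactions
\begin{equation}
\bar N+N\to\gamma^*(q)+\pi\to\ell^+\ell^-\pi,\qquad \gamma^*(q)+N\to N'+\pi
\end{equation}
in the backward regime. The forward annihilation peak follows by charge conjugation. We put $Q^2=|q^2|$ and $L=\ln(Q^2/\mu^2)$. Up to known kinematical factors \cite{source,consistent}, both leading-twist cross sections are given by
\begin{equation}
R=|\mathcal I|^2-\frac{\Delta_T^2}{m_N^2}|\mathcal I'|^2 .
\end{equation}
We include the powers of $\alpha_s$ in $\mathcal I$ and $\mathcal I'$. These are linear combinations, with real coefficients depending on $\xi$ and $\Delta^2$, of the convolutions
\begin{equation}
\A=\frac1{2\xi}\int d^2x\,H(x,\xi)\int d^2y\,\phi(y)\,T(u,y;L),\qquad u_i=\frac{x_i}{2\xi},\qquad T=\alpha_s^2(T_0+\alpha_sT_1).
\label{conv}
\end{equation}
For $u_i>0$, $T$ is a helicity component of the form factor kernel. We work in the Kr\"ankl--Manashov scheme \cite{KM}. There the kernel depends on flavor only through the quark charges \cite{Chen}, so it serves for both isospin channels of the TDAs.

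We take two facts about the form factor as input.
\begin{itemize}
\item[(A)] For $u_i,y_i>0$, the poles in $\varepsilon=(4-d)/2$ of the one-loop six-quark amplitude cancel pointwise against the renormalization of $\alpha_s$ and of the two operators (\ref{op}). This is shown in Ref.~\cite{Chen}, and in another scheme in Ref.~\cite{Huang}.
\item[(B)] The kernel has no end-point divergence. Precisely, for some $\delta>0$ and all $u_i,y_i>0$,
\begin{equation}
|T(u,y)|\le C\,(u_1u_2u_3\,y_1y_2y_3)^{-2+\delta}.
\label{B}
\end{equation}
\end{itemize}
For $T_0$ the bound holds with $\delta=1/2$ by inspection. For $T_1$ it is the power-counting form of the convergence found in Refs.~\cite{Chen,Huang}, where the convolutions with polynomial DAs are evaluated. We assume it in this form and have not rederived it. It enters only the convergence statement and its consequences.

Let $\D$ be the set of complex $u$ with $\sum_iu_i=1$ such that $u_1,u_2,u_3$ lie in a common open half-plane whose boundary passes through the origin. Our results are as follows.
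\begin{itemize}
\item The form factor kernel extends to a single-valued holomorphic function on $\D$. The one-loop poles of both reactions cancel on the whole support of the TDAs, and the NLO amplitudes are
\begin{equation}
\A^{\rm SL}=\A(\xi-i0;L),\qquad \A^{\rm TL}=\A(\xi+i0;L-i\pi),
\label{master}
\end{equation}
where
\begin{equation}
\A(\xi;L)=\int d^2a\,d^2b\,\frac{F_0+\xi F_1}{2\xi}\int d^2y\,\phi(y)\,
T\Big(\frac{\xi+1}{2\xi}\,a+\frac{\xi-1}{2\xi}\,b,\,y;L\Big).
\label{Axi}
\end{equation}
\item The integral (\ref{Axi}) converges absolutely for all $\xi\notin[-1,1]$. Its boundary values exist as distributions in $\xi$, and for real $L$
\begin{equation}
\A(\xi)=\A(\infty)+\frac1\pi\int_{-1}^1d\xi'\,\frac{{\rm Im}\,\A(\xi'-i0)}{\xi-\xi'},\qquad
\A(\infty)=\frac12\int F_1\,\phi\;T\Big(\frac{a+b}2,y\Big).
\label{disp}
\end{equation}
\item At equal $\xi$, $\Delta^2$ and $Q^2$, wherever the boundary values are functions,
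\begin{equation}
R^{\rm TL}=R^{\rm SL}-2\pi\,{\rm Im}\Big[\mathcal I^*\frac{\partial\mathcal I}{\partial\ln Q^2}-\frac{\Delta_T^2}{m_N^2}\,\mathcal I'^*\frac{\partial\mathcal I'}{\partial\ln Q^2}\Big]^{\rm SL},
\label{ratio}
\end{equation}
up to terms of relative order $\alpha_s^2$.
\end{itemize}

\paragraph{The graphs.}
In the space-like case the quarks enter with momenta $x_ip$ and leave with momenta $y_jp'$, where $p^2=p'^2=0$ and $Q^2=2p\cdot p'\sum_ix_i$. Write $x_S=\sum_{i\in S}x_i$ for a subset $S$ of the quarks. Cut a graph into two connected parts. The momentum entering the part without the photon is $x_Sp-y_{S'}p'$ for some $S,S'$, and its square is $-2p\cdot p'\,x_Sy_{S'}$. Hence the second Symanzik polynomial has the form
\begin{equation}
\mathcal F=2p\cdot p'\sum_{S,S'}x_S\,y_{S'}\,P_{SS'}(\alpha)-i0,
\label{F}
\end{equation}
where the polynomials $P_{SS'}$ in the Feynman parameters have non-negative coefficients. The denominators of the lines outside the loop have the same form. The numerators are polynomials in $x$, and scaleless graphs vanish.

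The essential point is that (\ref{F}) is linear in $x$ with non-negative coefficients. If ${\rm Re}\,x_i>0$, every monomial of $\mathcal F$ has a coefficient with positive real part. The parametric integral is then meromorphic in $\varepsilon$, with poles independent of $x$, and holomorphic in $x$. The theorem used here \cite{BFP} is stated in the Appendix.

By boost invariance and dimensional analysis, a one-loop graph is homogeneous of degree $-3-\varepsilon$ in $x$. At fixed $Q^2$ it is therefore a holomorphic function of $u=x/\sum_ix_i$, and these points fill $\D$. The half-plane associated with a point of $\D$ contains $\sum_iu_i=1$. So $\D$ is star-shaped with respect to every point of the open simplex, and the continuation is unique.

\paragraph{The subtractions.}
The counterterm of (\ref{op}) does not depend on the external states. At one loop it moves the fields of one pair toward each other along the light ray \cite{BDKM,KM}. Transposed onto the tree amplitude, it gives $1/\varepsilon$ times constant color and Dirac matrices acting on $T_0$ itself and on
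\begin{equation}
\int_0^1d\alpha\,\frac{\bar\alpha}{\alpha}\big[T_0(\bar\alpha u_1,u_2+\alpha u_1,u_3)-T_0(u)\big],\qquad
\int\limits_{\substack{\alpha,\beta>0\\ \alpha+\beta<1}}\!\!d\alpha\,d\beta\;T_0(\bar\alpha u_1+\beta u_2,\,\alpha u_1+\bar\beta u_2,\,u_3),
\label{ct}
\end{equation}
together with permutations. Here $\bar\alpha=1-\alpha$ and $\bar\beta=1-\beta$. These expressions follow from the action on plane waves and hold for any signs of the $u_i$.

The new arguments are non-negative combinations of the old ones, so they stay in the same half-plane. The tree kernel has at most simple poles at $u_i=0$. Such a pole is cancelled by $\bar\alpha$ in the first integral and is integrable in the second. Thus (\ref{ct}) is holomorphic on $\D$. So is the DA subtraction, which acts on $y$ only.

The coefficient of each pole of the subtracted amplitude is now holomorphic on $\D$. By (A) it vanishes on the real simplex, and hence it vanishes on all of $\D$. For the same reason the finite part is the continuation of the form factor kernel.

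\paragraph{The physical amplitudes.}
For real $x_i$ of either sign, the prescription $\mathcal F-i0$ is equivalent to $x_i\to x_i-i0$ for all $i$, because the coefficients in (\ref{F}) are non-negative. In (\ref{spec}) one has
\begin{equation}
x_i=a_i-b_i+\xi(a_i+b_i),\qquad a_i+b_i>0
\end{equation}
almost everywhere. The prescription is therefore implemented by $\xi\to\xi-i0$.

In the annihilation channel $p'\to-p'$, and $\mathcal F$ becomes $e^{-i\pi}\,2p\cdot p'\,(\sum x_Sy_{S'}P_{SS'}+i0)$. This amounts to $\xi\to\xi+i0$ and $L\to L-i\pi$, apart from the overall sign already present at the Born level. Both amplitudes are thus limits from inside $\D$, where the poles cancel. This proves (\ref{master}).

The continuation is simple to carry out. A ratio $z=u_S/u_{S'}$ is never negative on $\D$, so $\ln z$, ${\rm Li}_2(1-z)$ and ${\rm Li}_2(-z)$ keep their principal branches. In the space-like limit $\ln u_S\to\ln|u_S|-i\pi\theta(-u_S)$. The spurious singularities of the explicit kernel noted in Ref.~\cite{Chen} must cancel throughout $\D$.

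\paragraph{Convergence and dispersion relation.}
Put $\lambda=(\xi+1)/(2\xi)$. The arguments $u_i=\lambda a_i+(1-\lambda)b_i$ in (\ref{Axi}) lie in a sector of opening
\begin{equation}
\vartheta=\Big|\arg\frac{\xi+1}{\xi-1}\Big|,
\end{equation}
and $\vartheta<\pi$ exactly when $\xi\notin[-1,1]$. The bound (\ref{B}) does not apply directly to complex $u$, since it may rely on cancellations between graphs. In the Appendix we show that it nevertheless implies, for some $N$,
\begin{equation}
\int d^2y\,y_1y_2y_3\,|T(u,y)|\le\frac{C}{\cos^N(\vartheta/2)}\Big(\sum_i|u_i|\Big)^{3-3\delta/2}\prod_i|u_i|^{-2+\delta/2}.
\label{cbound}
\end{equation}
Projecting on the bisector of the sector gives
\begin{equation}
|u_i|\ge\cos(\vartheta/2)\,\min(|\lambda|,|1-\lambda|)\,(a_i+b_i),
\end{equation}
while $1\le\sum_i|u_i|\le|\lambda|+|1-\lambda|$. Hence (\ref{Axi}) is majorized by a multiple of $\int d^2\omega\,(\omega_1\omega_2\omega_3)^{-1+\delta/2}<\infty$.

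The multiple is locally bounded outside $[-1,1]$, including at $\xi=\infty$. Near the segment it grows at most as an inverse power of the distance. Therefore $\A$ is holomorphic outside the segment and has boundary values in the sense of distributions. It is real for real $|\xi|>1$, and Cauchy's formula gives (\ref{disp}).

\paragraph{The cross section.}
The kernel is real on the simplex and linear in $L$ at this order. Eq.~(\ref{master}) then gives
\begin{equation}
\A^{\rm TL}=\Big(1-i\pi\frac{\partial}{\partial\ln Q^2}\Big)\big(\A^{\rm SL}\big)^*.
\end{equation}
The same relation holds for $\mathcal I$ and $\mathcal I'$, and squaring it yields (\ref{ratio}).

The NLO corrections themselves are large. For the asymptotic DA and $\mu=Q$, the two flavor terms of the form factor acquire factors $1+22.0\,\alpha_s/\pi$ and $1+18.2\,\alpha_s/\pi$ \cite{Chen}. By (\ref{ratio}), all non-logarithmic terms of $T_1$ drop out of $R^{\rm TL}/R^{\rm SL}$ at this order, for any TDA. So does the running of $\alpha_s$, which multiplies the amplitude by a real factor. Only the $Q^2$ dependence of the phases remains.

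The nucleon pole model of Ref.~\cite{source} is the special case of (\ref{disp}) with no dispersive integral. Each $\A$ is then independent of $\xi$, and the bracket in (\ref{ratio}) vanishes.

\section{$J/\psi$ plus pion production in $\bar pN$ annihilation at order $v^2$}

We now turn to
\begin{equation}
N+\bar N\to J/\psi+\pi .
\end{equation}
Each term of the amplitudes $\mathcal J$ and $\mathcal J'$ of Refs.~\cite{source,Jpsi} has the form
\begin{equation}
J=\int d^2y\,w(y)\int d^2u\;\frac{\Phi(u)\,K(u,y)}{(u_1+i0)(u_2+i0)(u_3+i0)} .
\label{J}
\end{equation}
Here $\Phi(u)=\frac\xi4H(2\xi u,\xi)$ for the appropriate combination $H$ of TDAs. The lines are labelled so that quark 2 has helicity opposite to that of quarks 1 and 3. We define
\begin{equation}
\begin{gathered}
s_i=u_i+y_i,\qquad d_i=u_i-y_i,\qquad D_i=u_i(1-y_i)+(1-u_i)y_i-i0,\\
r_i=d_i/D_i,\qquad \sigma=u_1y_3+u_3y_1,\qquad \tau=u_1y_3-u_3y_1 .
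\end{gathered}
\end{equation}
The gluon denominators $u_i+i0$ and the charm denominators $D_i$ carry opposite signs of $i0$. They pinch the $u_i$ contour as $y_i\to0$, so the argument of Sec.~\ref{sec2} does not apply. The nucleon pole model is blind to this pinch, because its TDAs vanish for $u_i\le0$.

Let $v^2=\langle\bk^2\rangle/m_c^2$, where $\bk$ is the momentum of the $c$ quark in the charmonium rest frame. We show below that $K=K_0+v^2K_2$, where $K_0=\sigma/(D_1D_3)$ is the known Born kernel and
\begin{equation}
K_2=\frac{\sigma(r_1^2-r_1r_3+r_3^2)-\tau(r_1-r_3)}{3D_1D_3}
-\frac{(s_1+s_3)(D_1+D_2+D_3)}{6D_1D_2D_3}.
\label{K2}
\end{equation}
The amplitude is normalized to the physical mass and leptonic decay constant of the $J/\psi$. Another convention would add a multiple of $K_0$ to $K_2$.

Let $\Phi$ be smooth with compact support, and let $J_0+v^2J_2$ be the integral (\ref{J}) restricted to $y_i>\eta$. Denote by $\Phi_i$ and $w_i$ the values at the vertex where the $i$-th fraction equals one. Our results are as follows.
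\begin{itemize}
\item The Born amplitude $J_0$ has a finite limit as $\eta\to0$.
\item The correction diverges:
\begin{equation}
J_2=\frac{2\pi i}{3}\ln\frac1\eta\,\sum_{i=1}^3\Lambda_i
+\frac{4\pi^2}{3}\int\limits_{y_i>\eta}\!d^2y\,w\Big[\frac{2-y_2}{y_2}\Big(\frac{\Phi_3}{y_1}+\frac{\Phi_1}{y_3}\Big)+\Phi_2\Big(\frac1{y_1}+\frac1{y_3}\Big)\Big]+O(1).
\label{div}
\end{equation}
The coefficients $\Lambda_i$ are integrals along the cross-over lines,
\begin{equation}
\Lambda_i=\int_0^1dy\int du\;\frac{c_i\,[\Phi\,w]_{u_i=y_i=0}}{(u-i0)(1-u-i0)(u+y-2uy-i0)},
\label{Lam}
\end{equation}
with $c_1=c_3=u+y$ and $c_2=2$. The fractions $(u,y)$ are those of line 3 for $i=1$, and of line 1 for $i=2,3$.
\item In particular, the leading singularity is
\begin{equation}
J_2=\frac{8\pi^2}{3}\,(\Phi_1w_1+\Phi_3w_3)\,\ln^2\eta+O(\ln\eta).
\label{dlog}
\end{equation}
\end{itemize}
A nucleon pole term may be added to $\Phi$. It contributes a multiple of the decay amplitude, which is finite \cite{Kivel}.

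\paragraph{The kernel.}
The three gluons are in the color state $d^{abc}$, so the six orderings on the charm line have equal color factors. The light-quark currents give the gluons the transverse polarizations $\beps_1=\beps_3=\be$ and $\beps_2=\be^*$, with $\be=(1,i,0)/\sqrt2$.

In the rest frame the heavy quarks have momenta $(E,\pm\bk)$, and gluon $i$ has momentum $E(s_i,0,0,d_i)$. Let gluon $a$ be adjacent to the quark spinor $U$, gluon $b$ to the antiquark spinor $V$, and gluon $c$ be in the middle. With $\zeta=k_z/E$, the two charm denominators are $-2E^2(D_a-\zeta d_a)$ and $-2E^2(D_b+\zeta d_b)$. After use of the Dirac equation the numerator reads
\begin{equation}
\mathcal N_{bca}=V^\dagger\big[E\,\bal\!\cdot\!\beps_b\,(s_b+d_b\alpha_z)+2\bk\!\cdot\!\beps_b\big]\,\bal\!\cdot\!\beps_c\,\big[E(s_a+d_a\alpha_z)\,\bal\!\cdot\!\beps_a-2\bk\!\cdot\!\beps_a\big]U,
\end{equation}
where $\bal=\gamma^0\boldsymbol\gamma=\gamma_5\boldsymbol\Sigma$.

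For the spin triplet with polarization vector $\be^*$ one has, with a common normalization,
\begin{equation}
V^\dagger\bal U=2E\,\be^*-\frac{2\bk\,(\bk\cdot\be^*)}{E+m_c},\qquad
V^\dagger\boldsymbol\Sigma U=2i\,\bk\times\be^*,\qquad V^\dagger U=V^\dagger\gamma_5U=0 .
\end{equation}
We also use $(\bal\cdot\be)^2=0$, $(\bal\cdot\be)(\bal\cdot\be^*)=1+\Sigma_z$ and $(\bal\cdot\be)\alpha_z=-\boldsymbol\Sigma\cdot\be$. With $\kappa=\bk_\perp^2/(4E^2)$, we obtain through second order in $\bk$
\begin{equation}
\frac{\mathcal N_{bca}}{8E^3}=
\begin{cases}
(1-\kappa)\,\sigma-\zeta\,(u_ay_b-u_by_a)-\kappa\,(s_1+s_3), & c=2,\\[2pt]
\kappa\,(s_2-2)=-\kappa\,(s_1+s_3), & c\ne2 .
\end{cases}
\end{equation}
The factor $1-\kappa$ also multiplies $V^\dagger\bal\cdot\be\,U$, so it is absorbed into the leptonic decay constant. We expand the denominators in $\zeta$ and take half the sum over the six orderings. The angular average sets $\zeta^2\to v^2/3$ and $\kappa\to v^2/6$. This gives $K_0$ and (\ref{K2}).

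For positive $u_i$ the correction was first computed in Ref.~\cite{Kivel}. Between symmetric DAs, the second term of (\ref{K2}) reduces to $-2/(3D_1D_3)$. This is the term found there to dominate, and to nearly cancel the Born amplitude for the asymptotic DA. Both terms of (\ref{K2}) appear in Eq.~(86) of the preprint \cite{Kivel}. Apart from the normalization, that equation contains one more small term, linear in the momentum fractions, which we do not find.

\paragraph{The pinch.}
In each gluon denominator of (\ref{J}) we substitute
\begin{equation}
\frac1{u_i+i0}=\frac1{u_i-i0}-2\pi i\,\delta(u_i).
\end{equation}
The term with three delta functions vanishes, since $\sum_iu_i=1$.

Consider first the term without delta functions. Make the kernel homogeneous by inserting powers of $\sum_iu_i$. Lift the integral to $\mathbb R^3$ with a smooth cutoff function of $\sum_iu_i$ supported near one. Every denominator is then a linear form in $u$ with non-negative coefficients whose sum is at least one, and every denominator carries $-i0$.

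Under the shift $u_i\to u_i-it$ the kernel is thus bounded by a power of $1/t$, uniformly for $y$ in the closed simplex. Repeated integration by parts along $(1,1,1)$ bounds the integral by finitely many derivatives of $\Phi$, uniformly in $y$. The same argument applies to the derivatives in $y$. This term is therefore finite.

Next take one delta function. On the line $u_1=0$ we have $D_1=s_1=y_1$, $r_1=-1$ and $\sigma=-\tau=u_3y_1$, so that
\begin{equation}
K_0=\frac{u_3}{D_3},\qquad
K_2=\frac{u_3r_3^2}{3D_3}-\frac{(y_1+s_3)(y_1+D_2+D_3)}{6\,y_1D_2D_3}.
\label{line}
\end{equation}
The denominators $u_2,u_3,D_2,D_3$ are again forms of the type just considered, now in two variables. The only singularity in $y$ is thus the explicit factor $1/y_1$, which is absent from $K_0$. At $y_1=0$ we have $D_2=D_3$, and the residue of $K_2$ is $-s_3/(3D_3)$. The line $u_3=0$ follows by symmetry.

On the line $u_2=0$, only the factor $1/D_2=1/y_2$ in $K_2$ is singular, with residue $-2/(3D_1)$. Multiplying the three residues by $-2\pi i$ gives the first term of (\ref{div}).

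Finally, two delta functions give $-4\pi^2$ times the value at a vertex:
\begin{equation}
\begin{aligned}
u=(0,0,1):&\quad K_0=\frac1{y_1+y_2},&\quad K_2&=\frac{1}{3(y_1+y_2)}-\frac{2-y_2}{3y_1y_2},\\
u=(0,1,0):&\quad K_0=0,&\quad K_2&=-\frac13\Big(\frac1{y_1}+\frac1{y_3}\Big).
\end{aligned}
\end{equation}
The vertex $(1,0,0)$ follows by symmetry. Since $1/(y_1+y_2)$ is integrable on the simplex, $J_0$ is finite. The remaining terms give the integral in (\ref{div}), and (\ref{dlog}) follows.

\paragraph{Interpretation.}
The divergence does not vanish identically. For example, take $w>0$ and $\Phi\ge0$ concentrated near an interior point of one edge of the ERBL-like region. Then the integrand of the corresponding $\Lambda_i$ is positive. The divergence arises at the same order in $\alpha_s$ as the Born term, and its coefficient is not proportional to $J_0$. It cannot be absorbed into the DA, the TDA or the color-singlet charmonium matrix elements.

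A soft transverse gluon couples to a static $c\bar c$ pair only through the spin, and this vertex is proportional to the gluon momentum. That is why $K_0$ survives the pinch. At order $v^2$ the gluon can induce an electric dipole transition to a color-octet $P$ wave, which has no such suppression. In the decay, the zero of the DA at $u_i=0$ makes this region harmless. A TDA has no such zero.

Color-octet contributions are known to cure end-point divergences in other charmonium amplitudes \cite{BV}, and infrared divergences have been reported at order $\alpha_sv^2$ in forward photoproduction \cite{CC}. We expect binding effects to cut off (\ref{div}) at $\eta\sim v^2$, leaving a correction of order $v^2\ln^2v^2$. We have not derived this.

\section{Conclusions}

For lepton pair production and backward electroproduction, the NLO amplitudes are given by (\ref{master}) and (\ref{Axi}). The one-loop poles cancel on the whole support of the TDAs, and the end-point condition (\ref{B}) on the form factor suffices for convergence. The dispersion relation (\ref{disp}) and the cross section relation (\ref{ratio}) then provide tests that do not depend on a TDA model. We make no claim at two loops, where soft spectator scattering already affects the form factor \cite{DM}.

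For charmonium production the Born amplitude remains finite for smooth TDAs extending beyond the ERBL-like region. Its first relativistic correction does not factorize. The divergence (\ref{div}) is invisible in the nucleon pole model, so normalizing the cross section to $\Gamma(J/\psi\to p\bar p)$ does not remove it. Of the two \={P}ANDA reactions, lepton pair production is therefore the one on which a precise test of TDA universality can at present be based.

\appendix
\section{End-point bound for complex momentum fractions}

We use the following theorem on Euler--Mellin integrals \cite{BFP}. Let $f_j$ be polynomials in $t$ whose product has a full-dimensional Newton polytope. Suppose that neither the $f_j$ nor their truncations to the faces of their Newton polytopes vanish on the positive orthant. Then $\int t^\nu\prod_jf_j^{-\nu'_j}\,dt/t$ converges for an open set of exponents. It continues meromorphically in the exponents, with poles on hyperplanes fixed by the Newton polytopes.

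The continuation is obtained by integrations by parts. These express the integral as a finite sum of convergent integrals of the same type, with polynomial dependence of the numerators on the coefficients of the $f_j$. The continuation is therefore holomorphic in these coefficients. The hypothesis holds whenever all coefficients have positive real part.

Extend $T$ at fixed $L$ as a homogeneous function of degree $-3$. Let $x$ and $y$ lie in the unit simplex, and put $\rho=x_1x_2x_3y_1y_2y_3$. For ${\rm Re}\,c_i>0$ write $cx=(c_1x_1,c_2x_2,c_3x_3)$. For every denominator of the type (\ref{F}),
\begin{equation}
|\mathcal F(cx,y)|\ge(\min_i{\rm Re}\,c_i)\,\mathcal F(x,y),\qquad \mathcal F(x,y)\ge\rho\,\mathcal F\big|_{x_i=y_i=1}.
\label{crude}
\end{equation}
So $T(cx,y)$ is bounded by some power of $1/\rho$, and
\begin{equation}
G(c,c';s)=\int d^2x\,d^2y\;\rho^{3+s}\,T(cx,y)\,T(c'x,y)
\end{equation}
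converges for large ${\rm Re}\,s$.

In projective coordinates for $x$ and $y$, $G$ is a finite sum of Laurent coefficients of Euler--Mellin integrals. The expansion parameters are the dimensional regulators of the two factors and an analytic regulator for the subtraction at $\alpha=0$ in (\ref{ct}). Thus $G$ is meromorphic in $s$, with poles in a discrete set independent of $c$ and $c'$, and it is holomorphic in $c$ and $c'$.

For positive $c$ and $c'$, the bound (\ref{B}) makes $G$ converge for ${\rm Re}\,s>-2\delta$. The polar coefficients in this half-plane therefore vanish for positive $c,c'$. Being holomorphic, they vanish for all $c,c'$.

Now choose $c'=c^*$. The integrand becomes $\rho^{3+s}|T(cx,y)|^2$, so $G$ is the Laplace transform of a positive measure in the variable $-\ln\rho$. By Landau's theorem \cite{Widder}, such a transform is singular at its abscissa of convergence. Hence the integral itself converges at $s=-\delta$.

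Take $c_i=e^{i\theta_i}$ with $|\theta_i|\le\vartheta/2<\pi/2$. Apply (\ref{crude}) to the continued integrals on a small circle around $s=-\delta$ that avoids their poles. The maximum principle then gives, for some $N'$,
\begin{equation}
\int d^2x\,d^2y\;\rho^{3-\delta}\,|T(cx,y)|^2\le C\cos^{-N'}(\vartheta/2).
\label{L2}
\end{equation}

The value of $|T(cx,y)|^2$ is at most its mean over a polydisc in $c$ of radius $\frac14\cos(\vartheta/2)$. Changing the moduli $|c_i|$ moves $x$ in a box in logarithmic coordinates, for which the invariant measure is $d^2x/(x_1x_2x_3)$. Changing the phases stays within a slightly larger sector, where (\ref{L2}) also applies. Consequently, for every $x$,
\begin{equation}
(x_1x_2x_3)^{4-\delta}\int d^2y\,(y_1y_2y_3)^{3-\delta}\,|T(cx,y)|^2\le C\cos^{-2N}(\vartheta/2).
\end{equation}
Since $\int d^2y\,(y_1y_2y_3)^{-1+\delta}$ is finite, the Cauchy--Schwarz inequality gives
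\begin{equation}
\int d^2y\,y_1y_2y_3\,|T(cx,y)|\le C\cos^{-N}(\vartheta/2)\,(x_1x_2x_3)^{-2+\delta/2}.
\end{equation}
A point $u\in\D$ lying in a sector of opening $\vartheta$ is a complex multiple of such a $cx$, with $x_i=|u_i|/\sum_j|u_j|$. Homogeneity now yields (\ref{cbound}).

\end{document}
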